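\documentclass[reqno,centertags,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Optimal Regularity of Hele-Shaw Flow]{Optimal Regularity of Lipschitz Free Boundaries for Hele-Shaw Flow with Source and Drift}
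\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For Hele-Shaw flow with a source and a Lipschitz drift, Zhang \cite{Z} showed that a non-degenerate free boundary with small Lipschitz constant is $C^1$, with a logarithmic modulus. We prove that the normal is log-Lipschitz, and that this is optimal. The Lipschitz constant may be arbitrary, and nothing is assumed about the time derivative of the pressure. More generally, the free boundary has one derivative more than the drift in every H\"older--Zygmund class. When non-degeneracy is dropped, the singular points are exactly those that have been waiting on a streamline. There are none if the Lipschitz constant is less than $1/\sqrt{d-1}$, and this threshold is sharp.
\end{abstract}

\maketitle

\section{Introduction}

Let $d\geq2$ and $\Q_r:=B_r\times(-r,r)$. We study continuous viscosity solutions $u\geq 0$ in $\Q_2$ of
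\begin{equation}\label{HS}
\left\{\begin{aligned}
-\Delta u&=f &&\text{in }\{u>0\},\\
u_t&=|\nabla u|^2+b\cdot\nabla u &&\text{on }\partial\{u>0\}.
\end{aligned}\right.
\end{equation}
The source $f\geq0$ and the drift $b$ are bounded and continuous, and may depend on time. Such problems describe the pressure in models of tumor growth and congested motion \cite{PQV,KZ}. Throughout the paper the free boundary $\Gamma_u$ is Lipschitz in space: for some $L\geq0$ and every $t\in(-2,2)$ there is $F(\cdot,t):\R^{d-1}\to\R$ with
\begin{equation}\label{graph}
\{u(\cdot,t)>0\}=\{x\in B_2\,|\,x_d<F(x',t)\},\qquad \Lip F(\cdot,t)\leq L.
\end{equation}
This holds with $L=\cot\theta$ if $u$ is non-decreasing in all directions within angle $\theta$ of $-e_d$.

Our starting point is \cite[Theorem 1.1]{Z}. It assumes that $b$ is Lipschitz, $f$ is H\"older, $u$ is monotone as above with $\theta$ close to $\frac\pi2$, $u$ grows at least linearly away from $\Gamma_u$, and $u(-e_d,t)$ is comparable to $1$ with bounded time derivative. It concludes that
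\[
|\nabla F(x',t)-\nabla F(y',t)|\leq C\,\big|\log|x'-y'|\big|^{-1}.
\]
H\"older continuity of the normal was known for $b\equiv0$ \cite{KZ}, and is not reached in \cite{Z} when a drift is present.

We determine the exact regularity, under weaker hypotheses. For $s>0$ let $\cC^s=B^s_{\infty,\infty}$ be the H\"older--Zygmund space. It is the usual H\"older space if $s$ is not an integer. The space $\cC^1$ contains the bounded Lipschitz functions, and its elements are log-Lipschitz.

\begin{theorem}{\rm[Optimal regularity]}\label{T1}
Let $s>0$, $1\leq\beta<1+\min\{s,1\}$ and $M\geq1$. Let $u$ solve \eqref{HS} in $\Q_2$ and satisfy \eqref{graph}, with any $L$. Suppose that $u,f\leq M$, that $\sup_t\|b(\cdot,t)\|_{\cC^s}\leq M$ and, if $s>1$, that $\sup_t\|f(\cdot,t)\|_{\cC^{s-1}}\leq M$. Suppose also that
\begin{equation}\label{nondeg}
u(x-he_d,t)\geq h^\beta/M\quad\text{whenever }(x,t)\in\Gamma_u,\ 0<h\leq 1/M,\ x-he_d\in B_2 .
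\end{equation}
Then there are $r_0\in(0,\frac18)$ and $C$, depending only on $d,s,\beta,L,M$, with the following property. For each $(x_0,t_0)\in\Gamma_u\cap\Q_1$, the function $F$ is $C^1$ in $B'_{r_0}(x_0')\times(t_0-r_0,t_0+r_0)$. On this part of the free boundary $C^{-1}\leq|\nabla u|\leq C$, the law
\begin{equation}\label{law}
F_t=|\nabla u|\sqrt{1+|\nabla F|^2}+b\cdot(\nabla F,-1)
\end{equation}
holds pointwise, and
\begin{equation}\label{main}
\|F(\cdot,t)\|_{\cC^{s+1}(B'_{r_0}(x_0'))}+\|F_t(\cdot,t)\|_{\cC^{s}(B'_{r_0}(x_0'))}\leq C .
\end{equation}
In particular, for Lipschitz $b$ and bounded $f$ (the case $s=1$), we have on the same set
\begin{equation}\label{loglip}
|\nabla F(x',t)-\nabla F(y',t')|\leq C\varrho\log(1/\varrho),\qquad \varrho:=|x'-y'|+|t-t'|.
\end{equation}
\end{theorem}

Under the hypotheses of \cite[Theorem 1.1]{Z}, the free boundary is therefore $C^{1,\alpha}$ in space for every $\alpha<1$. It is $C^\infty$ in space if $f$ and $b$ are. The theorem also covers drifts that are only H\"older continuous.

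\subsection{Removing the non-degeneracy condition}
For a Lipschitz drift we can describe what happens without \eqref{nondeg}. Call a point of $\Gamma_u$ \emph{regular} if the conclusions of Theorem \ref{T1} with $s=1$ hold at that point for some $r_0$ and $C$. The other points form the \emph{singular set} $\cS$, which is closed in $\Gamma_u$. A \emph{streamline} is a solution of $\dot X(t)=-b(X(t),t)$. Put
\[
L_*:=1/\sqrt{d-1}.
\]

\begin{theorem}{\rm[Regular or waiting]}\label{T2}
Let $u$ solve \eqref{HS} in $\Q_2$ and satisfy \eqref{graph}, with any $L$. Let $b$ be Lipschitz in $x$, uniformly in $t$.
\begin{enumerate}[\rm(i)]
\item A point $(x_0,t_0)\in\Gamma_u$ is singular if and only if the streamline through it satisfies $X(t)\in\Gamma_u(t)$ on some interval $[t_0-\tau,t_0]$, $\tau>0$. In that case the backward streamline stays in $\cS$ for as long as it stays in a compact subset of $\Gamma_u$.
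\item Every time slice $\cS(t)$ has zero $\cH^{d-1}$ measure.
\item $\cS=\emptyset$ if and only if $\lim_{h\downarrow0}h^{-2}u(x-he_d,t)=\infty$ at every $(x,t)\in\Gamma_u$.
\item $\cS=\emptyset$ if $L<L_*$. The same holds if $L=L_*$ and $f>0$.
\end{enumerate}
\end{theorem}

By (i), the flow creates no singular points while the free boundary is a Lipschitz graph. For example, consider a solution in $\R^d\times(0,\infty)$ with bounded Lipschitz drift whose free boundary is a Lipschitz graph locally uniformly in time, as in the advection Muskat problem of \cite[Section 5]{Z}. If its slope is below $L_*$ on an initial time interval, then it is regular at all positive times, however large the drift or the later slopes. We claim no bounds uniform as $t\to\infty$.

The modulus, the range of $\beta$ and the threshold $L_*$ cannot be improved.

\begin{proposition}{\rm[Sharpness]}\label{P.sharp}
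There are solutions of \eqref{HS} with $f\equiv0$ as follows.
\begin{enumerate}[\rm(a)]
\item For each $\theta<\frac\pi2$, a stationary solution with Lipschitz $b$ which is non-decreasing in all directions within angle $\theta$ of $-e_d$, satisfies \eqref{nondeg} with $\beta=1$, and has $|\nabla F(x')-\nabla F(0)|\geq c|x_1|\log(1/|x_1|)$ near $0$. So $F$ need not be $C^{1,1}$.
\item For each $s\in(0,1]$, a stationary solution with $b\in C^{0,s}$ which satisfies \eqref{nondeg} with $\beta=1+s$ and has $F=-L|x'|$, $L>0$. For $s=1$, the drift is linear and $L=L_*$.
\item For each non-integer $s>0$ and each $F\in\cC^{s+1}(\R^{d-1})$ with $F(0)=0$, a stationary solution with free boundary $\{x_d=F(x')\}$ and $b\in\cC^s$, satisfying \eqref{nondeg} with $\beta=1$.
\item Non-degenerate solutions with $b\equiv0$ for which $F_t$ is any given positive continuous function of $t\in[-2,2]$.
\end{enumerate}
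\end{proposition}

\subsection{Literature review}
Viscosity solutions of the classical problem $f=0$, $b=0$ were introduced by Kim \cite{K03}, who proved $C^1$ regularity of non-degenerate Lipschitz free boundaries in \cite{K06}. Choi, Jerison and Kim \cite{CJK,CJK2} showed that initial surfaces of small slope become smooth. Chang-Lara and Guillen \cite{CG} proved that flat free boundaries have a H\"older normal, by relating the flow to a parabolic equation of order one; example (d) appears in their paper. With source and drift, Kim and Zhang \cite{KZ} proved that nearly monotone solutions have Lipschitz free boundaries. They obtained non-degeneracy under further hypotheses, including a one-sided bound on the derivative along streamlines, and asked whether smoothness of $f$ and $b$ is needed for it. Theorem \ref{T2}(iv) shows that it is not needed once $L<L_*$.

Without drift, the time integral of the pressure solves an obstacle problem \cite{EJ}, so Caffarelli's theory \cite{C77,C98} applies. This is the source of the regularity results in \cite{MPQ,AK}, of the case $b\equiv0$ in \cite{KZ}, and of the recent description of singularities in \cite{CKM}. Kim and Mellet \cite{KM} identified the viscosity and variational solutions of the initial-boundary value problem.

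Waiting times at acute planar corners, with the right angle as the critical case, were found by King, Lacey and V\'azquez \cite{KLV}; see also \cite{JK}. The role of quadratic growth in cones is likewise present in \cite{CJK,KZ}. For $d=2$, the slope $L_*=1$ is that of the right angle.

\subsection{New ingredients}
The proof in \cite{Z} enlarges a cone of monotonicity, which requires control of $u_t$. We integrate in time instead. First we show that a local viscosity solution satisfying \eqref{graph} is a distributional solution. As there are no initial or boundary data, this is done directly and not through uniqueness.

Next we follow one streamline backward, for the time $\tau$ that the free boundary needs to cross a ball of radius $r$ around it. The integral of $u$ over this interval does not solve an obstacle problem. However, if $b\in C^{0,\sigma}$, the defect is a measure whose potential has relative size $\tau r^{\sigma-1}$. Caffarelli's theorem and a stability argument then give flatness. Condition \eqref{nondeg} is used to obtain $\tau\leq Cr^{2-\beta}$, which gives $C^{1,\alpha}$ regularity. For Lipschitz $b$ any small $\tau$ already gives flatness, and this leads to Theorem \ref{T2}.

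Finally, we apply the hodograph transform of \cite{KN} and, as in \cite{CG}, take tangential differences. A single linear estimate, which needs no time regularity, gives all of \eqref{main}, including the integer cases. Estimates of this type for nonlocal parabolic equations can be found in \cite{DJZ}. We prove the version that we need.

\subsection{Outline}
Section \ref{S2} fixes notation and collects elliptic tools. The weak formulation is derived in Section \ref{S3}, and $C^{1,\alpha}$ regularity in Section \ref{S4}. Theorem \ref{T1} is proved in Section \ref{S5}. Section \ref{S6} contains the proofs of Theorem \ref{T2} and Proposition \ref{P.sharp}.

\section{Preliminaries}\label{S2}

We use the notation
\[
\Omega_u:=\{u>0\},\quad \Omega_u(t):=\{u(\cdot,t)>0\},\quad \Gamma_u(t):=\partial\Omega_u(t)\cap B_2,\quad \Gamma_u:=\bigcup_t\Gamma_u(t)\times\{t\}.
\]
Let $\chi$ be the indicator function of $\Omega_u$, $\nu$ the outer unit normal of $\Omega_u(t)$, and $S_t$ the surface measure on $\Gamma_u(t)$. Balls in $\R^{d-1}$ are written $B'_r$. The constant $M\geq1$ always bounds $f$ and $|b|$, and $\Lambda:=1+L$. For $y\in\Gamma_u(t)$, the ball $B_{h/\Lambda}(y-he_d)$ lies below the graph of $F(\cdot,t)$ and $B_{h/\Lambda}(y+he_d)$ lies above it. Flatness is measured by
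\[
\cE(G;y',r):=r^{-1}\inf_{\ell\text{ affine}}\|G-\ell\|_{L^\infty(B'_r(y'))}.
\]

Solutions are understood as in \cite{K03,KZ,Z}.

\begin{definition}\label{D}
A continuous $u\geq0$ is a viscosity solution of \eqref{HS} if the following hold for all $\phi\in C^{2,1}_{x,t}$, each inequality being evaluated at $(x_0,t_0)$.
\begin{enumerate}[(1)]
\item Let $u-\phi$ have a local maximum at $(x_0,t_0)$ relative to $\overline{\Omega_u}\cap\{t\leq t_0\}$. If $u>0$, then $-\Delta\phi\leq f$. If $(x_0,t_0)\in\Gamma_u$ and $-\Delta\phi>f$, then $\phi_t\leq|\nabla\phi|^2+b\cdot\nabla\phi$.
\item Let $u-\phi$ have a local minimum at $(x_0,t_0)$ relative to $\{t\leq t_0\}$. If $u>0$, then $-\Delta\phi\geq f$. If $(x_0,t_0)\in\Gamma_u$, $\nabla\phi\neq0$ and $-\Delta\phi<f$, then $\phi_t\geq|\nabla\phi|^2+b\cdot\nabla\phi$.
\end{enumerate}
\end{definition}

Penalizing with large multiples of $(t-t_0)^2$ shows that $-\Delta u(\cdot,t)=f(\cdot,t)$ in $\Omega_u(t)$ for every $t$, in the viscosity sense and hence in distributions. By Kato's inequality for $(u-k)_+$ with $k\downarrow0$,
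\[
\mu_t:=\Delta u(\cdot,t)+f\chi(\cdot,t)
\]
is a non-negative measure. It is supported on $\Gamma_u(t)$.

\begin{lemma}\label{L.cont}
The set $\cO:=\{(x',t)\,|\,(x,t)\in\Gamma_u\}$ is open, and $F$ is continuous on $\cO$.
\end{lemma}

\begin{proof}
Let $(x_0,t_0)\in\Gamma_u$. It suffices to show that $F(x_0',\cdot)$ is continuous at $t_0$. It is lower semicontinuous there because $\Omega_u$ is open. If it were not upper semicontinuous, a fixed ball around $x_0$ would lie in $\Omega_u(t_k)$ for some $t_k\to t_0$. Then $u(\cdot,t_0)\geq 0$ would be superharmonic in this ball and zero at its center. It would vanish in the whole ball, contrary to $x_0\in\Gamma_u(t_0)$.
\end{proof}

Thus $\cN:=\{(x,t)\in\Q_2\,|\,(x',t)\in\cO\}$ is an open set in which $\Gamma_u$ is closed.

\subsection{The Poisson problem}
We use Harnack's inequality and elliptic Schauder theory \cite{GT} freely, as well as the Carleson estimate in Lipschitz domains \cite[Chapter 11]{CS}. The boundary H\"older estimate gives $\alpha_1>0$ and $C$, depending on $d,L$, such that
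\begin{equation}\label{holder}
r^{\alpha_1}[u(\cdot,t)]_{C^{\alpha_1}(B_r(y))}\leq C\Big(\sup_{B_{2r}(y)}u(\cdot,t)+Mr^2\Big)\quad\text{if }y\in\Gamma_u(t),\ B_{2r}(y)\Subset B_2.
\end{equation}

\begin{lemma}{\rm[Hopf estimate]}\label{L.hopf}
Let $K\geq1$ and $0<\kappa\leq\frac1{4K}$. There are $h_0,c,C>0$, depending on $d,K,\kappa$, such that the following holds for $h\leq h_0$. Let $\rho(x)=\psi(x')-x_d$ satisfy $|\rho(y)|\leq h/4$ and $|\nabla\rho|+|D^2\rho|\leq K$ in $B_{2h}(y)$. If $v\geq0$ is continuous and $\Delta v\leq N$ in $D:=B_{2h}(y)\cap\{\rho>0\}$, where $N\geq0$, then
\[
v\geq\Big(\frac ch\min_{A_h}v-CNh\Big)\rho\quad\text{in }D\cap B_h(y),\qquad A_h:=\overline{B_{\kappa h}(y-he_d)}.
\]
\end{lemma}

\begin{proof}
Let $v_1$ be harmonic in $D\setminus A_h$ and equal to $1$ on $A_h$. Let $-\Delta v_2=1$ in $D$, and let both vanish on $\partial D$. Then $v\geq(\min_{A_h}v)v_1-Nv_2$. After dilation by $1/h$, the surface $\{\rho=0\}$ is $C^2$-close to a hyperplane. Hence the interior and exterior ball barriers give $v_1\geq c\rho/h$ and $v_2\leq Ch\rho$ in $D\cap B_h(y)$.
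\end{proof}

\begin{lemma}\label{L.mass}
If $y\in\Gamma_u(t)$ and $B_r(y)\Subset B_2$, then, with $C=C(d,L)$,
\[
\sup_{B_{r/2}(y)}u(\cdot,t)\leq Cr^{2-d}\mu_t(B_r(y))+CMr^2 .
\]
\end{lemma}

\begin{proof}
Let $\cG$ be the Green operator of $-\Delta$ in $B_r(y)$. Then $u=H+\cG(f\chi)-\cG\mu_t$ with $H\geq0$ harmonic, so $u\leq H+CMr^2$. On $B_{r/(4\Lambda)}(y+\frac r2e_d)$ we have $u=0$, so $H\leq\cG\mu_t$ there. Integrate over this ball, use $\int\cG\mu_t\,dx\leq Cr^2\mu_t(B_r(y))$, and apply Harnack's inequality to $H$.
\end{proof}

\begin{lemma}{\rm[Growth at flat points]}\label{L.growth}
There are $\delta_0,c>0$, depending on $d,L$, with the following property. If $y\in\Gamma_u(t)$, $B_{2R}(y)\subset B_2$ and $\cE(F(\cdot,t);y',r)\leq\delta_0$ for all $r\leq R$, then
\[
u(y-he_d,t)\geq c\,(h/R)^{3/2}\inf_{B_{R/(2\Lambda)}(y-Re_d)}u(\cdot,t)\quad\text{for }0<h\leq\delta_0R.
\]
\end{lemma}

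\begin{proof}
Take $y=0$, and let $v$ be the harmonic replacement of $u(\cdot,t)$ in $\Omega_u(t)\cap B_R$. Then $0\leq v\leq u$. We claim that if $\delta_0$ is small, then
\[
v(-he_d)\geq2^{-3/2}v(-2he_d)\quad\text{for }h\leq\delta_0R.
\]
Otherwise take counterexamples $v_k,h_k$ with $\delta_0\to0$, and dilate by $1/h_k$. Along a subsequence the domains converge locally to a half-space. The functions $v_k(h_k\,\cdot)/v_k(-h_ke_d)$ are locally bounded, by the Harnack and Carleson estimates, and locally equicontinuous. A limit is positive and harmonic in the half-space and vanishes on its boundary. It is therefore linear, and the ratio of its values at $-e_d$ and $-2e_d$ is $\frac12>2^{-3/2}$. This proves the claim.

A barrier at $-Re_d$ and a Harnack chain bound $v(-\delta_0Re_d)$ below by a constant times the infimum in the statement. Now iterate the claim, using Harnack's inequality between dyadic heights.
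\end{proof}

\subsection{The obstacle problem}
Let $V\geq0$ solve $\Delta V=1_{\{V>0\}}$ near $\overline{B_r(z)}$. The maximum principle gives the standard non-degeneracy property
\begin{equation}\label{obsnd}
V(z)>0\quad\Longrightarrow\quad\sup_{B_r(z)}V\geq r^2/(2d).
\end{equation}
We also need Caffarelli's regularity theorem in its uniform form.

\begin{theorem}{\rm(\cite{C77}, \cite[Theorem 7]{C98})}\label{T.caf}
Given $K,\delta>0$, there are $r_*\in(0,\frac14)$, $\alpha_0\in(0,1)$ and $c,C>0$, depending on $d,K,\delta$, with the following property. Suppose that $0\leq V\leq K$ and $\Delta V=1_{\{V>0\}}$ in $B_{1/2}(z)$, that $z\in\partial\{V>0\}$, and that $\{V=0\}\cap B_{r_*}(z)$ contains a ball of radius $\delta r_*$. Then $\partial\{V>0\}\cap B_c(z)$ is a $C^{1,\alpha_0}$ graph of norm at most $C$. In particular, for some unit vector $n$,
\[
|(x-z)\cdot n|\leq C|x-z|^{1+\alpha_0}\quad\text{for all }x\in\partial\{V>0\}\cap B_{1/2}(z).
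\]
\end{theorem}

\subsection{H\"older--Zygmund spaces}
Write $\delta_eg:=g(\cdot+e)-g$. We use the following standard facts (see \cite{Tr}) locally, shrinking the domain each time.
\begin{enumerate}[(Z1)]
\item For $0<\alpha<1$ and $0<\gamma\leq1$, $\|\delta_eg\|_{C^\alpha}\leq C|e|^\gamma\|g\|_{\cC^{\alpha+\gamma}}$.
\item For $0<s\leq1$ and continuous $g$, $\|g\|_{\cC^s}\asymp\|g\|_\infty+\sup_e|e|^{-s}\|\delta_e\delta_eg\|_\infty$.
\item $\cC^s$ is an algebra. If $g\in\cC^s$ and $\Phi\in C^{k,\alpha}$, with $k\geq1$ and $s\leq k+\alpha$, then $g\circ\Phi\in\cC^s$.
\item On compactly supported functions, $\nabla\Delta^{-1}$ maps $L^\infty$ to $\cC^1$ and $\cC^s$ to $\cC^{s+1}$.
\end{enumerate}

\section{The weak formulation}\label{S3}

\subsection{Slopes and fluxes}
We first convert the viscosity condition into information on the slope of $u$ at a single time.

\begin{lemma}{\rm[Slope at contact points]}\label{L.touch}
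Let $(\bar x,\bar t)\in\Gamma_u$, let $\psi(x',t)$ be a quadratic polynomial with $\psi(\bar x',\bar t)=\bar x_d$, and put
\[
a:=\frac{\psi_t-b(\bar x,\bar t)\cdot(\nabla\psi,-1)}{1+|\nabla\psi|^2}\quad\text{at }(\bar x',\bar t).
\]
\begin{enumerate}[\rm(a)]
\item If $\psi\geq F$ near $(\bar x',\bar t)$, then $\liminf_{h\downarrow0}u(\bar x-he_d,\bar t)/h\geq a$.
\item If $\psi\leq F$ near $(\bar x',\bar t)$, then $\limsup_{h\downarrow0}u(\bar x-he_d,\bar t)/h\leq a$. Moreover, $u(\bar x-he_d,\bar t)\leq C(a+1)h$ for $h\leq h_0$. Here $C,h_0$ depend only on $d,L,M$, $|D^2\psi|$, the size of the neighborhood, and the distance from $\bar x$ to $\partial B_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\rho:=\psi(x',t)-x_d$, and note that $|\nabla\psi(\bar x',\bar t)|\leq L$. Limits of quotients by $\rho$ are taken as $(x,t)\to(\bar x,\bar t)$ within $\{\rho>0\}$. Suppose that $v(x,t)$ is continuous, and that $v\geq0$ and $\Delta v\leq N$ in $\{\rho>0\}$ near $(\bar x,\bar t)$. Fix a small $h$ and apply Lemma \ref{L.hopf} with $y=\bar x$ at times $t\to\bar t$. This gives
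\begin{equation}\label{hopf2}
\liminf\frac v\rho\geq\frac ch\min_{A_h}v(\cdot,\bar t)-CNh.
\end{equation}

(a) Near $(\bar x,\bar t)$ we have $\Delta u\geq-M$, and $u=0$ on $\{\rho\leq0\}$. An exterior ball barrier shows that $\lambda:=\limsup u/\rho$ is finite. For $\delta>0$, the function $\phi=(\lambda+\delta)\rho-N_1\rho^2$ touches $u$ from above in $\overline{\Omega_u}$ at $(\bar x,\bar t)$, and $-\Delta\phi>f$ there if $N_1$ is large. Definition \ref{D} gives $a\leq\lambda+\delta$. Hence $a\leq\lambda$.

Suppose that $u(\bar x-he_d,\bar t)\leq(\lambda-2\delta_1)h$ along a sequence $h\to0$, with $\delta_1>0$. We have $u(\cdot,\bar t)\leq Ch$ in $B_{4h}(\bar x)$. So \eqref{holder} provides $\kappa$, independent of $h$, such that $\lambda\rho-u\geq\delta_1h$ on $A_h$ at time $\bar t$. Apply \eqref{hopf2} to $v=(\lambda+\delta)\rho-u$, where $\delta\in(0,1)$, and let $h\to0$. We obtain $\delta\geq c\delta_1$ with $c$ independent of $\delta$, which is absurd.

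(b) Now let $\lambda:=\liminf u/\rho$. By \eqref{hopf2} with $v=u$ and $N=0$, we have $\lambda>0$. Together with Harnack's inequality, it also gives $\lambda\geq c\,u(\bar x-he_d,\bar t)/h-Ch$ for $h\leq h_0$. If $0<\lambda'<\lambda$, then $\phi=\lambda'\rho+N_1\rho^2$ touches $u$ from below at $(\bar x,\bar t)$, and $-\Delta\phi<f$ there for large $N_1$. So $a\geq\lambda'$. Thus $\lambda\leq a$, and the second assertion follows.

Suppose that $u(\bar x-he_d,\bar t)\geq(\lambda+\delta_1)h$ along a sequence $h\to0$. The function $v=u-(\lambda-\delta)\rho$ is non-negative and has bounded Laplacian in $\{\rho>0\}$ near $(\bar x,\bar t)$. Harnack's inequality gives $v(\cdot,\bar t)\geq c\delta_1h-Ch^2$ on $A_h$. Then \eqref{hopf2} again yields $\delta\geq c\delta_1$ for all $\delta\in(0,1)$, a contradiction.
\end{proof}

\begin{lemma}{\rm[Flux through a graph]}\label{L.flux}
Let $G$ be semiconvex or semiconcave. In an open set of $\R^d$, let $v\geq0$ be continuous and vanish on $\{x_d\geq G(x')\}$. For a test function $\varphi\geq0$, set
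\[
I(h):=\int(v\varphi)(x',G(x')-h)\,(1+|\nabla G|^2)\,dx'.
\]
If $\Delta v\geq-M$ in $\{x_d<G\}$, then $\int(v\Delta\varphi+M\varphi)\geq\limsup_{h\downarrow0}I(h)/h$. If $\Delta v\leq0$ in $\{x_d<G\}$, then $\int v\Delta\varphi\leq\liminf_{h\downarrow0}I(h)/h$.
\end{lemma}

\begin{proof}
Let $\rho=G(x')-x_d$. For $0<k<h$, let $\vartheta:=\min\{1,(\rho-k)_+/(h-k)\}$. If $G$ is smooth, then $\Delta(\varphi\vartheta)$ is a finite measure, and
\[
\int v\,\Delta(\varphi\vartheta)=\int v\vartheta\Delta\varphi+\frac{I(k)-I(h)}{h-k}+\frac1{h-k}\int_{\{k<\rho<h\}}v\,(2\nabla\varphi\cdot\nabla\rho+\varphi\Delta G).
\]
The left side is at least $-M\int\varphi$ in the first case, and at most $0$ in the second. The last term is bounded by $C(1+\|\nabla G\|_\infty+\|\Delta G\|_{L^1})$ times the supremum of $v$ on $\{\rho\leq h\}\cap\supp\varphi$.

For general $G$, apply this to mollifications of $G$. Their gradients are bounded and converge a.e., and their Laplacians are locally bounded in $L^1$. Pass to the limit in the mollification, then let $k\to0$, so that $I(k)\to0$, and finally let $h\to0$.
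\end{proof}

\subsection{Sup- and inf-convolutions}

\begin{proposition}{\rm[Weak formulation]}\label{P.weak}
In the sense of distributions in $\cN$,
\begin{equation}\label{weak}
\partial_t\chi=\Delta u+f\chi-(b\cdot\nu)S_t .
\end{equation}
\end{proposition}

\begin{proof}
Let $T:=\partial_t\chi+(b\cdot\nu)S_t-\Delta u$. Then $T=f\chi$ away from $\Gamma_u$, which is a closed Lebesgue null subset of $\cN$. It is therefore enough to prove $0\leq T\leq M$ near each point of $\Gamma_u$. We work in a small neighborhood of such a point.

\smallskip
\noindent{\bf Step 1.} Regularization. For small $0<\eps<\delta$, let $q(z',\tau):=(|z'|^2+\tau^2)/\eps$ and $Z:=\{q\leq\delta\}$. Define
\begin{align*}
F^+(x',t)&:=\max_Z\,[F(x'+z',t+\tau)-q], & u^+(x,t)&:=\max_Z\,u(x'+z',x_d+q,t+\tau),\\
F^-(x',t)&:=\min_Z\,[F(x'+z',t+\tau)+q], & u^-(x,t)&:=\min_Z\,u(x'+z',x_d-q,t+\tau).
\end{align*}
These functions are continuous, $F^\pm(\cdot,t)$ are $L$-Lipschitz, and $\{u^\pm>0\}=\{x_d<F^\pm\}$. In these sets, $\Delta u^+\geq-M$ and $\Delta u^-\leq0$ respectively. As $\delta\to0$, we have $F^\pm\to F$ and $u^\pm\to u$ uniformly.

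By Lemma \ref{L.cont} we can choose $\eps=\eps(\delta)$ so that shifts in $Z$ change $F$ by less than $\delta/4$. Then an optimal shift for $F^\pm(x',t)$ has $q<\delta/4$. For such a shift put $(\bar x',\bar t):=(x'+z',t+\tau)$ and $\bar x:=(\bar x',F(\bar x',\bar t))$. In balls of radius $\sqrt{\eps\delta}/2$,
\begin{itemize}
\item $\psi:=F^\pm(x',t)\pm q(\cdot-x',\cdot-t)$ touches $F$ at $(\bar x',\bar t)$, from above for $+$ and from below for $-$;
\item $F(\bar x',\bar t)\mp q(\bar x'-\cdot,\bar t-\cdot)$ touches $F^\pm$ at $(x',t)$, from below for $+$ and from above for $-$.
\end{itemize}
Hence $F^+$ is semiconvex and $F^-$ is semiconcave. Where $F^\pm$ is differentiable, its space-time gradient equals that of $\psi$ at $(\bar x',\bar t)$. Using the optimal shift in the definition of $u^\pm$ gives
\[
\pm u^\pm(x',F^\pm(x',t)-h,t)\geq\pm u(\bar x-he_d,\bar t).
\]

\smallskip
\noindent{\bf Step 2.} Passage to the limit. Put $J^\pm:=F^\pm_t-b(x',F(x',t),t)\cdot(\nabla F^\pm,-1)$. By Step 1 and Lemma \ref{L.touch}, for a.e.\ $(x',t)$,
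\begin{align*}
(1+|\nabla F^+|^2)\liminf_{h\downarrow0}h^{-1}u^+(x',F^+-h,t)&\geq J^+-o(1),\\
(1+|\nabla F^-|^2)\limsup_{h\downarrow0}h^{-1}u^-(x',F^--h,t)&\leq J^-+o(1).
\end{align*}
Here $o(1)\to0$ uniformly as $\delta\to0$, by the continuity of $b$ and $F$. For fixed $\delta$, the second quotient is bounded uniformly in $(x',t)$ and small $h$, by Lemma \ref{L.touch}(b). So Fatou's lemma applies in both cases. For a test function $\varphi(x,t)\geq0$, we use Lemma \ref{L.flux} at a.e.\ time and integrate, to get
\begin{align*}
\iint(u^+\Delta\varphi+M\varphi)\,dx\,dt&\geq\iint\varphi(x',F^+,t)J^+\,dx'dt-o(1),\\
\iint u^-\Delta\varphi\,dx\,dt&\leq\iint\varphi(x',F^-,t)J^-\,dx'dt+o(1).
\end{align*}
We have $\iint\varphi(x',F^\pm,t)F_t^\pm\,dx'dt=-\iint_{\{x_d<F^\pm\}}\varphi_t\,dx\,dt$. Also $\nabla F^\pm\to\nabla F$ weakly-$*$ in $L^\infty$, and $\nu\,dS_t=(-\nabla F,1)\,dx'$. Thus both right sides converge to $\langle\partial_t\chi+(b\cdot\nu)S_t,\varphi\rangle$ as $\delta\to0$. This proves $0\leq T\leq M$.
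\end{proof}

\subsection{Motion relative to a streamline}
From now on we assume that, for some $\sigma\in(0,1]$,
\begin{equation}\label{bhol}
|b(x,t)-b(y,t)|\leq M|x-y|^\sigma .
\end{equation}
Let $X=(X',X_d)$ be a streamline. Streamlines exist by Peano's theorem, and we do not need uniqueness here. A tilde on $u,f,\chi,\mu_t,S_t$ denotes translation by $X(t)$; for instance $\tilde u(x,t)=u(x+X(t),t)$. Put
\[
\tilde b(x,t):=b(x+X(t),t)-b(X(t),t),\qquad G(x',t):=F(x'+X'(t),t)-X_d(t).
\]
Test \eqref{weak} with $\varphi(x-X(t),t)$, and apply the divergence theorem to the term $\dot X\cdot\nabla\varphi$. This gives
\begin{equation}\label{weak2}
\partial_t\tilde\chi=\Delta\tilde u+\tilde f\tilde\chi-(\tilde b\cdot\nu)\tilde S_t=\tilde\mu_t-(\tilde b\cdot\nu)\tilde S_t .
\end{equation}
Let $\zeta\in C_c^\infty(\R^{d-1})$, and use a test function equal to $\zeta(x')$ near the graph. As long as $(X'(t)+\supp\zeta)\times\{t\}\subset\cO$, we obtain
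\begin{equation}\label{weak3}
\frac d{dt}\int\zeta\,G\,dx'=\int\zeta(x')\,d\tilde\mu_t-\int\zeta(x')\,\tilde b\cdot\nu\,d\tilde S_t
\end{equation}
in the sense of distributions in $t$.

Fix $0\leq\zeta_1\in C_c^\infty(B_1')$ with integral one, positive on $\overline{B'_{1/2}}$. Set $\zeta_r:=r^{1-d}\zeta_1(\cdot/r)$ and
\[
g(t):=G(0,t),\qquad Y(t):=X(t)+g(t)e_d,\qquad m_r(t):=\int\zeta_r\,G(\cdot,t)\,dx'.
\]
Then $|m_r-g|\leq Lr$. We say that $X$ is \emph{$r$-close} on an interval $I$ if
\[
B_{8\Lambda r}(X(t))\subset B_2\quad\text{and}\quad|g(t)|\leq4\Lambda r\qquad\text{for all }t\in I.
\]
In that case the graph of $G(\cdot,t)$ over $\overline{B'_r}$ lies in $\overline{B_{6\Lambda r}}$. So it is part of the translated free boundary, and $|\tilde b|\leq CMr^\sigma$ on it. Since $\tilde\mu_t\geq0$, \eqref{weak3} and Lemma \ref{L.mass}, applied in $B_{r/2}(Y(t))$, give
\begin{align}
\partial_tG&\geq-CMr^\sigma&&\text{in }B_r'\times I,\label{mono}\\
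m_r'(t)&\geq\frac cr\,u\big(Y(t)-\tfrac r4e_d,t\big)-CMr^\sigma&&\text{in }I,\label{speed}
\end{align}
where $c,C>0$ depend only on $d$ and $L$.

\section{H\"older continuity of the normal}\label{S4}

\subsection{Comparison with an obstacle problem}

\begin{lemma}{\rm[Approximate obstacle problem]}\label{L.static}
There are $\alpha_0\in(0,1)$ and $C$, depending on $d,L$, with the following property. Let $G_0$ be $L$-Lipschitz with $G_0(0)=0$, let $D:=\{x_d<G_0(x')\}$, and let $\eta>0$. Suppose that in $B_1$
\[
\Delta W=1_D,\qquad W\geq-\eta,\qquad\text{and}\qquad W\leq\eta\ \text{ on }\{x_d>G_0(x')+\eta\}.
\]
Then $\cE(G_0;0,\kappa)\leq C(\kappa^{\alpha_0}+\kappa^{-1}\sqrt\eta)$ for all $\kappa\in(0,1)$.
\end{lemma}

\begin{proof}
Since $\cE\leq L$, we may assume that $\kappa$ and $\eta$ are small in terms of $d,L$. The function $W+\eta$ is non-negative, has bounded Laplacian, and is at most $2\eta$ at $e_d/2$. Harnack's inequality and the gradient estimate give $|W|+|\nabla W|\leq C$ in $B_{3/4}$. Hence
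\[
|W|\leq C_1\eta\quad\text{on }\overline{B_{2/3}}\setminus D.
\]
Let $V\geq0$ solve $\Delta V=1_{\{V>0\}}$ in $B_{2/3}$, with boundary values $W+\eta$. On the open set $\{V>W+\eta\}$ we have $V>0$, so $V-W$ is subharmonic there. The open set $\{W>V+C_1\eta\}$ lies in $D$, so $W-V$ is subharmonic there. By the maximum principle both sets are empty, that is,
\[
W-C_1\eta\leq V\leq W+\eta .
\]

We next compare the free boundaries, by the usual stability argument for the obstacle problem. Let $\delta:=C_2\sqrt\eta$ with $C_2$ large, and let $B_\delta(p)\Subset B_{2/3}$. If $B_\delta(p)$ misses $D$, then $V\leq(C_1+1)\eta$ in it, and $V(p)=0$ by \eqref{obsnd}. If $B_\delta(p)\subset D$, then $\sup_{B_\delta(p)}W\geq W(p)+\delta^2/(2d)>C_1\eta$, so $V$ is positive somewhere in $B_\delta(p)$. Take $p=y\pm\Lambda\delta e_d$. We find that every $y\in\partial D\cap B_{1/2}$ is within $2\Lambda\delta$ of $\partial\{V>0\}$.

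In particular, there is $z\in\partial\{V>0\}$ with $|z|\leq2\Lambda\delta$. Take $r_*$ from Theorem \ref{T.caf}, with $K$ our bound for $V$ and with thickness ratio $1/(8\Lambda)$. For small $\eta$, the ball $B_{r_*/(8\Lambda)}(\frac{r_*}2e_d)$ lies in $B_{r_*}(z)$ and has distance more than $\delta$ from $D$, so $V$ vanishes on it. Theorem \ref{T.caf} and the previous paragraph now give a unit vector $n$ with
\[
|n'\cdot x'+n_dG_0(x')|\leq\eps:=C(\kappa^{1+\alpha_0}+\sqrt\eta)\quad\text{for }|x'|\leq\kappa .
\]
If $\eps>\kappa/2$, the lemma follows from $\cE\leq L$. Otherwise, taking $x'$ parallel to $n'$ gives $|n'|\leq L|n_d|+\frac12$, so $|n_d|\geq1/(2\Lambda)$. Dividing by $n_d$ finishes the proof.
\end{proof}

The next result is the main estimate. It does not use non-degeneracy.

\begin{proposition}{\rm[Fast crossing implies flatness]}\label{P.flat}
Assume \eqref{bhol}, and let $X$ be a streamline through $(x_0,t_0)\in\Gamma_u$. Suppose that $X$ is $r$-close on $I=[t_0-\tau,t_0]$ and that $g(t_0-\tau)\leq-\Lambda r$. Then, with $C=C(d,L)$,
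\[
\cE(F(\cdot,t_0);x_0',\kappa r)\leq C\Big(\kappa^{\alpha_0}+\kappa^{-1}\sqrt{M\tau r^{\sigma-1}}\Big)\quad\text{for all }\kappa\in(0,1).
\]
\end{proposition}

\begin{proof}
Put $\eta:=M\tau r^{\sigma-1}$ and $w(x):=\int_I\tilde u(x,t)\,dt\geq0$ for $x\in B_r$. Since $G(\cdot,t_0-\tau)\leq-r$ on $B_r'$, we have $\tilde\chi(\cdot,t_0-\tau)=0$ in $B_r$. By Lemma \ref{L.cont}, $\tilde\chi$ is continuous in time with values in $L^1(B_r)$. Integrating \eqref{weak2} over $I$ therefore gives
\[
\Delta w=\tilde\chi(\cdot,t_0)-E\quad\text{in }B_r,\qquad E:=\int_I\big(\tilde f\tilde\chi-(\tilde b\cdot\nu)\tilde S_t\big)\,dt .
\]
Each $\tilde S_t$ is the surface measure of an $L$-Lipschitz graph. So for $x\in B_r$ and $\varrho\leq2r$,
\[
|E|(B_\varrho(x)\cap B_r)\leq CM\tau(\varrho^d+r^\sigma\varrho^{d-1})\leq C\eta\,r\varrho^{d-1}.
\]
The Green function of $B_r$ is at most $C|x-y|^{2-d}$ if $d\geq3$, and $C\log(4r/|x-y|)$ if $d=2$. Summing over dyadic annuli, we find that the Green potential satisfies $|\cG E|\leq C\eta r^2$.

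By \eqref{mono}, $G(x',t)\leq G(x',t_0)+C\eta r$ in $B_r'\times I$. Hence $w=0$ where $x_d>G(x',t_0)+C\eta r$. It follows that
\[
W(x):=r^{-2}(w-\cG E)(rx),\qquad G_0(x'):=r^{-1}G(rx',t_0)
\]
satisfy the hypotheses of Lemma \ref{L.static}, with $C\eta$ in place of $\eta$.
\end{proof}

\subsection{The crossing time}

\begin{proposition}{\rm[$C^{1,\alpha}$ free boundary]}\label{P.alpha}
Under the hypotheses of Theorem \ref{T1}, there are $\alpha,r_1,C>0$, depending only on $d,s,\beta,L,M$, such that the following holds for each $(x_0,t_0)\in\Gamma_u\cap\Q_1$. The cylinder $B'_{r_1}(x_0')\times(t_0-r_1,t_0+r_1)$ lies in $\cO$. In it, $F$ is $C^1$, \eqref{law} holds, and $\|F(\cdot,t)\|_{C^{1,\alpha}}\leq C$. In the strip $0\leq F-x_d\leq r_1$ over this cylinder, $\nabla u$ is continuous, $\|u(\cdot,t)\|_{C^{1,\alpha}}\leq C$, and $-u_{x_d}\geq1/C$.
\end{proposition}

\begin{proof}
Fix $\sigma$ with $\beta-1<\sigma<\min\{s,1\}$. After enlarging $M$, \eqref{bhol} holds. Note that $\Gamma_u$ is closed in $\Q_2$. Indeed, at a limit point $(x,t)$ we have $u(x,t)=0$, while \eqref{nondeg} gives $u(x-he_d,t)>0$ for small $h$.

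\smallskip
\noindent{\bf Step 1.} The crossing time. Let $(x_0,t_0)\in\Gamma_u\cap\Q_{7/4}$ and $\tau_1:=1/(8M)$. A streamline through this point exists on $[t_0-\tau_1,t_0]$ and stays in $B_{15/8}$. Let $r$ be small. We have $|m_r(t_0)|\leq Lr$, and $m_r$ is continuous at $t_0$. So there is a largest $\tau\in(0,\tau_1]$ such that $|m_r|<2\Lambda r$ on $(t_0-\tau,t_0]$.

On this interval $|g|\leq3\Lambda r$ and $Y(t)\in\Gamma_u(t)$. Since $\Gamma_u$ is closed, the same is true at $t_0-\tau$. Thus $X$ is $r$-close on $[t_0-\tau,t_0]$, and $m_r$ is continuous near this interval. By \eqref{speed}, \eqref{nondeg} and $\sigma>\beta-1$, for small $r$ we have
\[
m_r'\geq cr^{\beta-1}\quad\text{on }(t_0-\tau,t_0).
\]
Hence $\tau\leq Cr^{2-\beta}<\tau_1$. Since $\tau$ is maximal and $m_r$ is increasing, $m_r(t_0-\tau)=-2\Lambda r$. So $g(t_0-\tau)\leq-\Lambda r$.

\smallskip
\noindent{\bf Step 2.} Decay of flatness. Let $\gamma:=1+\sigma-\beta>0$, so that $M\tau r^{\sigma-1}\leq Cr^\gamma$. Proposition \ref{P.flat} with $\kappa=r^{\gamma/4}$ gives
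\[
\cE(F(\cdot,t_0);x_0',r^{1+\gamma/4})\leq Cr^{\alpha_0\gamma/4}.
\]
Thus $\cE(F(\cdot,t_0);x_0',R)\leq CR^\alpha$ for all small $R$, where $\alpha:=\alpha_0\gamma/(4+\gamma)$. This holds at every point of $\Gamma_u\cap\Q_{7/4}$. By Campanato's criterion, $F(\cdot,t)$ is uniformly $C^{1,\alpha}$ near the points of $\Gamma_u\cap\Q_{3/2}$.

\smallskip
\noindent{\bf Step 3.} The classical law. Near these points $u(\cdot,t)$ is uniformly $C^{1,\alpha}$ up to the free boundary \cite[Section 8.11]{GT}. Hopf's lemma in $C^{1,\alpha}$ domains \cite{W} and \eqref{nondeg} give $|\nabla u|\geq1/C$ on the free boundary. So $-u_{x_d}\geq1/C$ in a strip of fixed width.

The functions $F$ and $u(x',F(x',t)-y_d,t)$ are continuous, and bounded in $C^{1,\alpha}$ at each time. By interpolation, their spatial gradients are jointly continuous. Since $\mu_t=|\nabla u|S_t$, \eqref{weak} says that \eqref{law} holds in distributions. Its right side is continuous and bounded. Hence $F$ is $C^1$, with $|F_t|\leq C$, at the points corresponding to $\Gamma_u\cap\Q_{3/2}$. Finally, let $(x_0,t_0)\in\Gamma_u\cap\Q_1$. As $\cO$ is open and $\Gamma_u$ is closed, this speed bound keeps the graph over a cylinder of fixed size around $(x_0',t_0)$ inside $\Q_{5/4}$.
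\end{proof}

\section{Optimal regularity of the free boundary}\label{S5}

\subsection{A linear estimate}
Let $B_R^+:=B_R\cap\{y_d>0\}$. For $k\in\{0,\alpha,1,1+\alpha\}$, write
\[
\|v\|_{k;R}:=\sup_{|t|<R}\|v(\cdot,t)\|_{C^k(\overline{B_R^+})},
\]
using the classical norms. Functions on $\{y_d=0\}$ are regarded as independent of $y_d$.

\begin{lemma}{\rm[Schauder estimate in space]}\label{L.lin}
Let $\alpha\in(0,1)$. Let the matrix $a(y,t)$ and the vector $\omega(y',t)$ be continuous, with
\[
a\xi\cdot\xi\geq|\xi|^2/K,\qquad\omega_d\geq1/K,\qquad\|a\|_{\alpha;1}+\|\omega\|_{\alpha;1}\leq K.
\]
Let $v$ be continuous with $\|v\|_{1+\alpha;1}<\infty$, and let $v_t$ exist and be continuous on $\{y_d=0\}$. Suppose that for $|t|<1$,
\[
\dv(a\nabla v)=\dv H\ \text{ in }B_1^+,\qquad v_t=\omega\cdot\nabla v+k\ \text{ on }B_1\cap\{y_d=0\}.
\]
Then $\|v\|_{1+\alpha;1/2}\leq C(d,\alpha,K)\,N$, where $N:=\|v\|_{0;1}+\|H\|_{\alpha;1}+\|k\|_{\alpha;1}$.
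\end{lemma}

\begin{proof}
\noindent{\bf Step 1.} Coefficients depending only on time. Let $a^0(t),\omega^0(t)$ satisfy the same assumptions as $a,\omega$. Let $z$ be as regular as $v$, compactly supported in $\{|y|<1,\,|t|<1\}$, and satisfy
\[
\dv(a^0\nabla z)=\dv H_1+g_1\ \text{ in }\{y_d>0\},\qquad z_t=\omega^0\cdot\nabla z+k_1\ \text{ on }\{y_d=0\}.
\]
With norms taken over the half-space, we claim that
\begin{equation}\label{model}
\|z\|_{1+\alpha}\leq CN_1,\qquad N_1:=\|z\|_0+\|H_1\|_\alpha+\|g_1\|_0+\|k_1\|_\alpha .
\end{equation}
Let $\phi$ be the trace of $z$. For each $t$, let $P_t\phi$ be the bounded solution of $\dv(a^0(t)\nabla\,\cdot)=0$ with boundary values $\phi(\cdot,t)$. The elliptic Schauder estimates for the Dirichlet problem give
\[
\|z-P_t\phi\|_{1+\alpha}\leq CN_1,\qquad\|P_t\phi\|_{1+\alpha}\leq C\|\phi\|_{1+\alpha}.
\]
It remains to estimate $\phi$. In tangential Fourier variables, $P_t$ is multiplication by $e^{-\lambda_t(\xi)y_d}$. Here $\lambda_t(\xi)=\sqrt{q_t(\xi)}+i\,l_t\cdot\xi$, where $q_t$ is a bounded, uniformly positive quadratic form and $l_t$ is a bounded real vector. Therefore
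\[
\phi_t+p_t(D)\phi=k_2:=k_1+\omega^0\cdot\nabla(z-P_t\phi),\qquad p_t(\xi):=\omega^0_d\lambda_t(\xi)-i(\omega^0)'\cdot\xi,
\]
and $\|k_2\|_\alpha\leq CN_1$. The symbol $p_t$ is homogeneous of degree one, uniformly smooth on the unit sphere, and $\operatorname{Re}p_t(\xi)\geq c|\xi|$.

Let $\Pi_j$, $j\geq0$, be the Littlewood--Paley projection to $|\xi|\asymp2^j$. For $t'<t$, the function $\exp(-2^j\int_{t'}^tp_\tau(\xi)\,d\tau)$ and its derivatives up to order $d+1$ are bounded by $Ce^{-c2^j(t-t')}$ on a fixed annulus. So the multiplier $\exp(-\int_{t'}^tp_\tau\,d\tau)$, cut off to $|\xi|\asymp2^j$, has a kernel whose $L^1$ norm obeys the same bound. Duhamel's formula gives
\[
\|\Pi_j\phi(\cdot,t)\|_\infty\leq C\int_{-1}^te^{-c2^j(t-t')}\|\Pi_jk_2(\cdot,t')\|_\infty\,dt'\leq C2^{-j(1+\alpha)}N_1 .
\]
Together with $|\phi|\leq N_1$, this yields $\|\phi\|_{1+\alpha}\leq CN_1$ and proves \eqref{model}.

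\smallskip
\noindent{\bf Step 2.} Freezing in space. Let $\frac12\leq R<R'\leq1$ and $\varrho:=\eps_0(R'-R)$. Take $y_0\in\overline{B_R}\cap\{y_d=0\}$ and $|t_0|\leq R$. Let $\zeta$ be a standard cutoff supported in $B_\varrho(y_0)\times(t_0-\varrho,t_0+\varrho)$ and equal to one on the cylinder of half that size. Step 1 applies to $z=\zeta v$, with $a^0=a(y_0,\cdot)$, $\omega^0=\omega(y_0',\cdot)$ and
\begin{gather*}
H_1=(a^0-a)\nabla z+\zeta H+va\nabla\zeta,\qquad g_1=(a\nabla v-H)\cdot\nabla\zeta,\\
k_1=(\omega-\omega^0)\cdot\nabla z+\zeta k+v(\zeta_t-\omega\cdot\nabla\zeta).
\end{gather*}
Here $N_1\leq C\varrho^\alpha\|z\|_{1+\alpha}+C\varrho^{-2}(\|v\|_{1;R'}+N)$. For small $\eps_0$, the first term is absorbed in \eqref{model}. Combining this with interior elliptic estimates, we get for some fixed $m$
\[
\|v\|_{1+\alpha;R}\leq C(R'-R)^{-m}(\|v\|_{1;R'}+N).
\]
Now use $\|v\|_{1;R'}\leq\eps\|v\|_{1+\alpha;R'}+C\eps^{-1/\alpha}\|v\|_{0;R'}$. For some fixed $m'$, this gives
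\[
\|v\|_{1+\alpha;R}\leq\tfrac12\|v\|_{1+\alpha;R'}+C(R'-R)^{-m'}N.
\]
The usual iteration over increasing radii completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}
Let $n\geq0$ be the integer with $n<s\leq n+1$. We decrease the exponent in Proposition \ref{P.alpha} so that $\alpha<s-n$. All norms below are spatial norms, bounded uniformly in time. They are taken on neighborhoods of controlled size, which shrink finitely many times.

\smallskip
\noindent{\bf Step 1.} The hodograph transform. By Proposition \ref{P.alpha}, for $(y',t)$ near $(x_0',t_0)$ and small $y_d\geq0$ we can define $U(y,t)$ by
\[
u(y',U(y,t),t)=y_d.
\]
Then $U(y',0,t)=F(y',t)$ and $\nabla u=(-\nabla'U,1)/U_{y_d}$. The gradient $\nabla U$ takes values in a convex set $\mathcal P=\{|p|\leq C,\ p_d\leq-1/C\}$. Put
\[
A(p):=\Big(p',-\frac{1+|p'|^2}{p_d}\Big),\qquad\hat f:=f(y',U,t)\,U_{y_d},\qquad\hat b:=b(y',F,t).
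\]
Changing variables in the weak form of $-\Delta u=f$, and in \eqref{law}, gives
\begin{equation}\label{hodo}
\dv A(\nabla U)=\hat f\ \text{ in }\{y_d>0\},\qquad U_t=A_d(\nabla U)+\hat b\cdot(\nabla'U,-1)\ \text{ on }\{y_d=0\}.
\end{equation}
The matrix $DA$ is uniformly positive on $\mathcal P$, because
\[
DA(p)\xi\cdot\xi=|\xi'-p'\xi_d/p_d|^2+\xi_d^2/p_d^2 .
\]

\smallskip
\noindent{\bf Step 2.} Tangential differences. Let $0\leq j\leq n$, suppose that $F$ is bounded in $C^{j+1,\alpha}$, and put $\gamma:=\min\{1,s-j-\alpha\}$. Let $\partial^j$ be any derivative of order $j$ in $y'$. We claim that for small $e\in\R^{d-1}$,
\begin{equation}\label{diff}
\|\delta_e\partial^jF\|_{C^{1,\alpha}}+\|\delta_e\partial^jF_t\|_{C^\alpha}\leq C|e|^\gamma .
\end{equation}

By elliptic regularity, $u$ and hence $U$ are bounded in $C^{j+1,\alpha}$. For $j\geq1$ this uses $f\in\cC^{s-1}\subset C^{j-1,\alpha}$. By \eqref{hodo}, $F_t$ is bounded in $C^{j,\alpha}$. Interpolation shows that $\partial^jF_t$, and the spatial derivatives of $U$ up to order $j+1$, are jointly continuous.

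By (Z3), $\hat b$ is bounded in $\cC^{j+\alpha+\gamma}$. Also $\hat f$ is bounded, and it is bounded in $\cC^{j+\alpha+\gamma-1}$ if this exponent is positive. Extending $\hat f$ and using (Z4), we write $\hat f=\dv H_0$ with $H_0$ bounded in $\cC^{j+\alpha+\gamma}$. By (Z1), if $Q$ is a derivative of order at most $j$ of $H_0$, $\hat b$ or $U$, then
\begin{equation}\label{Qdiff}
\|\delta_eQ\|_{C^\alpha}\leq C|e|^\gamma .
\end{equation}

Let $v:=\delta_e\partial^jU$, so that $|v|\leq C|e|$. We have
\[
\delta_e\partial^j[A(\nabla U)]=a\nabla v+R_1,\qquad\|R_1\|_{C^\alpha}\leq C|e|,
\]
with $a$ continuous, uniformly positive and bounded in $C^\alpha$. Indeed, for $j=0$ take $a=\int_0^1DA(\nabla U+\lambda\nabla v)\,d\lambda$ and $R_1=0$. For $j\geq1$, write $\partial^j[A(\nabla U)]=DA(\nabla U)\nabla\partial^jU+R_0$, where $R_0$ is a smooth function of the derivatives of $U$ of order at most $j$. Then take
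\[
a=DA(\nabla U(\cdot+e)),\qquad R_1=\delta_e[DA(\nabla U)]\nabla\partial^jU+\delta_eR_0.
\]
The bound on $R_1$ holds because $DA(\nabla U)$ and $R_0$ are bounded in $C^{1,\alpha}$. Similarly, the product rule and \eqref{Qdiff} give
\[
\delta_e\partial^j[\hat b\cdot(\nabla'U,-1)]=\hat b'(\cdot+e)\cdot\nabla'v+R_2,\qquad\|R_2\|_{C^\alpha}\leq C|e|^\gamma .
\]
Applying $\delta_e\partial^j$ to \eqref{hodo}, we see that $v$ solves the problem of Lemma \ref{L.lin} with
\[
\omega=a^Te_d+(\hat b'(\cdot+e),0),\qquad H=\delta_e\partial^jH_0-R_1,\qquad k=R_1\cdot e_d+R_2.
\]
Here $\omega_d=a_{dd}\geq c$. The lemma, after rescaling, gives $\|v\|_{C^{1,\alpha}}\leq C|e|^\gamma$. The boundary equation then gives the same bound for $v_t$ in $C^\alpha$. This proves \eqref{diff}.

\smallskip
\noindent{\bf Step 3.} Iteration. The assumption of Step 2 holds for $j=0$ by Proposition \ref{P.alpha}. If $j<n$, then $\gamma=1$, and \eqref{diff} bounds $F$ in $C^{j+2,\alpha}$. So we reach $j=n$, where $\gamma=s-n-\alpha$. Taking one more difference in \eqref{diff},
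\[
|\delta_e\delta_e\nabla\partial^nF|+|\delta_e\delta_e\partial^nF_t|\leq C|e|^{\gamma+\alpha}=C|e|^{s-n}.
\]
By (Z2), this is \eqref{main}.

Finally, let $s=1$. Then $\nabla F$ and $F_t$ are log-Lipschitz in space. Let $F^\varrho$ be the spatial mollification of $F$ at scale $\varrho$. We have $|\nabla F-\nabla F^\varrho|\leq C\varrho\log(1/\varrho)$ and $|\partial_t\nabla F^\varrho|\leq C\log(1/\varrho)$, and \eqref{loglip} follows. The other assertions are contained in Proposition \ref{P.alpha}. \qed

\section{Singular points and examples}\label{S6}

For $\ell\geq0$, let $\mathcal K_\ell:=\{x_d<-\ell|x'|\}$. Let $H_\ell$ be a positive homogeneous harmonic function in $\mathcal K_\ell$ which vanishes on $\partial\mathcal K_\ell$. Its degree $\beta(\ell)$ is determined by the first Dirichlet eigenvalue of a spherical cap, so it is continuous and strictly increasing. We have $\beta(0)=1$ and $\beta(L_*)=2$, since we may take
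\[
H_{L_*}(x)=(d-1)x_d^2-|x'|^2 .
\]

\subsection{Proof of Theorem \ref{T2}}
Now \eqref{bhol} holds with $\sigma=1$. Call $(x_0,t_0)\in\Gamma_u$ a \emph{waiting point} if, for the streamline through it, $g\equiv0$ on some interval $[t_0-\tau,t_0]$ with $\tau>0$.

\smallskip
\noindent{\bf Step 1.} Proof of (i). At a regular point, \eqref{law} gives $g'(t_0)=|\nabla u|\sqrt{1+|\nabla F|^2}>0$. So a regular point is not a waiting point.

For the converse, first consider any streamline, on an interval where $(X'(t),t)\in\cO$. By \eqref{weak3}, $m_r'\geq-CM(|g|+r)$ on compact subintervals, for small $r$. Letting $r\to0$ gives $g'\geq-CM|g|$. Thus $g$ stays positive once it is positive. In particular, $g\leq0$ before any time at which $g=0$.

Suppose that $(x_0,t_0)$ is not a waiting point. Take $\delta_0$ from Lemma \ref{L.growth} and $C$ from Proposition \ref{P.flat}. Choose $\kappa$, and then $\tau_0$, so that
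\[
C\big(\kappa^{\alpha_0}+\kappa^{-1}\sqrt{2M\tau_0}\big)\leq\delta_0.
\]
We also take $\tau_0$ so small that streamlines through points near $(x_0,t_0)$ stay in a fixed compact subset of $\cN$ for $|t-t_0|\leq\tau_0$. By the previous paragraph, there is $t_1\in(t_0-\tau_0,t_0)$ with $g(t_1)<0$.

Let $(\bar x,\bar t)\in\Gamma_u$ be close to $(x_0,t_0)$, and let $\bar X,\bar g$ be its streamline and height function. By continuity of the flow and of $F$, we have $\bar g(t_1)\leq g(t_1)/2$. Also $\bar g\leq0$ on $[t_1,\bar t]$. Hence there is $r_2>0$, independent of $(\bar x,\bar t)$, with the following property. For each $r\leq r_2$ there is a last time $\bar t-\tau\in[t_1,\bar t)$ at which $\bar g=-\Lambda r$, and $\bar X$ is $r$-close on $[\bar t-\tau,\bar t]$. Since $\tau\leq2\tau_0$, Proposition \ref{P.flat} gives
\[
\cE(F(\cdot,\bar t);\bar x',r)\leq\delta_0\quad\text{for all }r\leq R:=\kappa r_2 .
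\]
Lemma \ref{L.growth} and the continuity of $u$ now give \eqref{nondeg} with $\beta=\frac32$, and some constant, at all free boundary points near $(x_0,t_0)$. Theorem \ref{T1} with $s=1$ applies to $\varrho^{-1}u(x_0+\varrho x,t_0+\varrho t)$ for small $\varrho$. So $(x_0,t_0)$ is regular.

Thus $\cS$ is the set of waiting points. If $g\equiv0$ on $[t_0-\tau,t_0]$, then each $(X(t),t)$ with $t_0-\tau<t\leq t_0$ is a waiting point as well. Since $\cS$ is closed in $\Gamma_u$, the last assertion of (i) follows by continuation.

\smallskip
\noindent{\bf Step 2.} Proof of (iii). Define the Borel set
\[
\mathcal Z:=\Big\{(x,t)\in\Gamma_u\,\Big|\,\liminf_{h\downarrow0}h^{-2}u(x-he_d,t)<\infty\Big\}.
\]
Since $\nabla u\neq0$ at regular points, $\mathcal Z\subset\cS$. Suppose that a streamline lies on $\Gamma_u$ during a compact interval $I$. Then $g=0$ and $|m_r|\leq Lr$ on $I$. Integrating \eqref{speed} with $r=4h$, we obtain for small $h$
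\[
\int_Iu(X(t)-he_d,t)\,dt\leq C(1+M|I|)\,h^2 .
\]
By Fatou's lemma,
\begin{equation}\label{aeZ}
(X(t),t)\in\mathcal Z\quad\text{for a.e. }t\in I.
\end{equation}
In view of (i), $\cS$ is empty if and only if $\mathcal Z$ is empty.

\smallskip
\noindent{\bf Step 3.} Proof of (ii). If $F(\cdot,t)$ is differentiable at $x'$, then $(x,t)\notin\mathcal Z$ by Lemma \ref{L.growth}. So $\cH^{d-1}(\mathcal Z(t))=0$ for every $t$, by Rademacher's theorem.

Let $(x_0,t_0)\in\cS$. For small $r$ and $\tau$, the streamlines through $B_r(x_0)\times\{t_0\}$ stay in a compact subset of $\cN$ during $I=[t_0-\tau,t_0]$. By (i), those through $\Sigma:=\cS(t_0)\cap B_r(x_0)$ stay in $\cS$, so they satisfy \eqref{aeZ}. On the other hand, the flow is bi-Lipschitz. So for each fixed $t\in I$, only an $\cH^{d-1}$-null subset of $\Sigma$ is carried into $\mathcal Z(t)$. Fubini's theorem gives $\cH^{d-1}(\Sigma)=0$.

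\smallskip
\noindent{\bf Step 4.} Proof of (iv). Translate a given point of $\Gamma_u(t)$ to the origin, and let $R$ be small. If $L<L_*$, choose $\ell\in(L,L_*)$. Then $u(\cdot,t)$ is superharmonic in $\mathcal K_\ell\cap B_R$ and positive on $\overline{\mathcal K_\ell}\cap\partial B_R$. So $u\geq cH_\ell$ in $\mathcal K_\ell\cap B_R$, and $\beta(\ell)<2$.

If $L=L_*$ and $f>0$, note that
\[
-\Delta\big(H_{L_*}\log(R/|x|)\big)=(d+2)H_{L_*}/|x|^2
\]
is bounded. The maximum principle gives $u\geq cH_{L_*}\log(R/|x|)$ in $\mathcal K_{L_*}\cap B_R$. In both cases $\mathcal Z=\emptyset$, and (iii) applies. \qed

\subsection{Proof of Proposition \ref{P.sharp}}
Let $u(x)$ be harmonic in its positive set and $C^1$ up to a $C^1$ free boundary, on which $\nabla u\neq0$ and $|\nabla u|^2+b\cdot\nabla u=0$. Then $u$ is a viscosity solution. Indeed, a test function at a free boundary point has $\nabla\phi=\lambda\nabla u$, and so
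\[
|\nabla\phi|^2+b\cdot\nabla\phi=(\lambda^2-\lambda)|\nabla u|^2 .
\]
In case (1) of Definition \ref{D} we have $\lambda\geq1$ and $\phi_t\leq0$. In case (2) we have $0\leq\lambda\leq1$ and $\phi_t\geq0$.

(a) For $\operatorname{Im}z\leq0$, let $\Phi(z):=z+iz^2\log(iz)$, with the principal logarithm. Then $\Phi'$ is continuous up to the real axis, and $\Phi'(0)=1$. Near $0$, the map $\Phi$ sends the lower half-plane conformally onto the region below the curve
\[
x_1=\xi-\tfrac\pi2\xi|\xi|,\qquad x_d=\xi^2\log|\xi|\qquad(\xi\in\R).
\]
Put $u(x):=-\operatorname{Im}\Phi^{-1}(x_1+ix_d)$ below the curve, and $u:=0$ above it. On the curve,
\[
\frac{|\nabla u|^2}{-u_{x_d}}=\frac1{\operatorname{Re}\Phi'(\xi)}=\frac1{1-\pi|\xi|}=(1-2\pi|x_1|)^{-1/2}.
\]
So $u$ is a stationary solution near $0$, for the Lipschitz drift $b=(1-2\pi|x_1|)^{-1/2}e_d$. Its free boundary satisfies
\[
F_{x_1}=\frac{2\xi\log|\xi|+\xi}{1-\pi|\xi|}=(2+o(1))\,x_1\log|x_1|\quad\text{as }x_1\to0 .
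\]
Since $\nabla u\to-e_d$ at the origin, $\varrho^{-1}u(\varrho x)$ has all the stated properties for small $\varrho$.

(b) Choose $L\in(0,L_*]$ with $\beta(L)=1+s$. Let $u=H_L$ in $\mathcal K_L$, and $u=0$ elsewhere. Extend $-\nabla H_L$ to a field $b$ which is homogeneous of degree $s$ and smooth away from $0$. Then $b\in C^{0,s}$, and for $s=1$ we take the linear extension. Only the vertex needs to be checked. There $b=0$, so in case (1) we have $\phi_t\leq0\leq|\nabla\phi|^2$. In case (2), $u=o(|x|)$ forces $\nabla\phi=0$. Finally,
\[
H_L(x)\geq c|x|^s\operatorname{dist}(x,\partial\mathcal K_L)\geq c\operatorname{dist}(x,\partial\mathcal K_L)^{1+s},
\]
which gives \eqref{nondeg} with $\beta=1+s$.

(c) In a large cylinder, take a positive harmonic function $u$ below the graph of $F$ which vanishes on the graph. By Schauder theory it is $\cC^{s+1}$ up to the graph, and Hopf's lemma gives \eqref{nondeg} with $\beta=1$. Let $b$ be a $\cC^s$ extension of $-\nabla u$.

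(d) For positive continuous $a(t)$, the planar front $u=a(t)\big(\int_0^ta(\tau)\,d\tau-x_d\big)_+$ is a solution with $F_t=a$; see \cite{CG}. \qed

\end{document}
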